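# Routing Past the Quadratic Rate: Separability, Noise, and Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a nonatomic routing game with unknown, randomly fluctuating edge costs, and an interface that learns an equilibrium by measuring one flow per epoch. The best universal methods have an equilibrium gap of order $\sigma/\sqrt T+1/T^2$ after $T$ epochs, where $\sigma$ is the noise level. We give an anytime, parameter-free method with the following properties, up to logarithmic factors: (*i*) its gap is of order $\sigma/\sqrt T+1/T^3$; (*ii*) after about $\sqrt G$ epochs, where $G$ is the size of the network, the second term decays faster than any power of $T$; and (*iii*) its noise term is optimal. Property (*ii*) is new even without noise. We also prove lower bounds in the routing model itself. The work per epoch is polynomial in the size of the network, but not linear.

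## 1. Introduction

A navigation service that wants its advice followed should aim for a Wardrop equilibrium, a flow in which no driver has a cheaper route. It has to find one without knowing the cost functions, which also change with the weather and with road incidents. Vu, Antonakopoulos and Mertikopoulos [1] cast this as an online problem and asked for a method with four qualities:

1. *Universality:* it is fast both with and without noise.
2. *Mild dependence on the network:* its rate is polylogarithmic in the number of paths $P$.
3. *Cheap iterations:* its work per epoch is linear in the size $G$ of the network.
4. *No tuning:* it needs no parameter of the costs or of the noise.

Their method AdaWeight, and its scalable form AdaLight, have gap $O\big((\log P)^{3/2}(\sigma/\sqrt T+1/T^2)\big)$.

The exponents here are the classical ones of black-box convex optimization, but a routing game is not a black box. The network is known, only the one-dimensional cost functions are hidden, and each measurement reveals one value of every one of them. This paper uses that structure.

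**Related work.** UnderGrad [2] lowers the powers of $\log P$ to $1/2$ in the noise term and $1$ in the other term. It keeps the rate $\sigma/\sqrt T+1/T^2$, which is the best universal rate we know of.

With an exact oracle, more is known. Loginov et al. [3] and Martínez-Rubio et al. [4] recently obtained the rate $\tilde O(1/T^3)$ for Euclidean-smooth functions on an $\ell_1$ ball, and Ouyang [5] obtained it for quadratics. The general results rest on the stability of Steiner points [6, 7]. Edge loads lie in an $\ell_1$ ball, so the exponent three in a noiseless environment is due to these works. On that ball, no black-box method beats it until the number of queries is proportional to the dimension [3].

Cutting planes [8] converge linearly on the scale of the dimension, and separability is known to reduce the total number of one-dimensional oracle calls [9]. Averaging out noise in a cutting-plane method multiplies the statistical cost by the dimension, and Marsden et al. [10] avoid this loss for isotropic noise. Other query models for congestion games are studied in [11, 12].

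**Our contributions.** We ask whether rates beyond $1/T^2$ can coexist with the optimal noise term, and whether routing is easier than its black-box relaxation. Our method, AdaSweep, answers both questions positively. Below, $M$ is the total demand, $K$ is the length of the longest path, and $\beta$ is $K$ times the Lipschitz constant of the costs.

**Informal Version of Theorem 1.** *AdaSweep reaches expected gap $\varepsilon$ in*

$$
\tilde O\left(1+\min\left\{\sqrt G,\ \Big(\frac{\beta M^2\log P}{\varepsilon}\Big)^{1/3},\ \Big(\frac{\beta M^2}{\varepsilon}\Big)^{1/2}\right\}+\frac{\sigma^2K^2M^2}{\varepsilon^2}\right)\quad\text{epochs.}
$$

**Informal Version of Theorem 2.** *The noise term is optimal. The cubic term is optimal among bounds linear in $\log P$. The term $\sqrt G$ cannot be replaced by $G^c$ with $c<1/4$.*

| | AdaLight [1] | Steiner points [3, 4] | Cutting planes | AdaSweep |
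|---|---|---|---|---|
| Static | $\varepsilon^{-1/2}$ | $\varepsilon^{-1/3}$ | $E$ | $\min\{\varepsilon^{-1/3},\sqrt G\}$ |
| Extra cost of noise | $\sigma^2/\varepsilon^2$ | exact oracle only | $E\sigma^2/\varepsilon^2$ | $\sigma^2/\varepsilon^2$ |
| Work per epoch | $G$ | polynomial | polynomial | polynomial |

*Table 1. Epochs needed for gap $\varepsilon$, omitting logarithms and factors of $K$, $M$, $\beta$. Here $E$ is the number of edges. For one origin–destination pair, $G=O(E)$.*

The result falls short in three ways. We do not retain linear work per epoch. Our logarithmic factors are large, so UnderGrad is preferable when $\sigma$ is of constant order. Finally, the lower bounds do not match in every regime (Section 6).

Several ingredients are borrowed. Our local solver follows scaling and iterative refinement [13, 14]. The outer loop combines weighted averaging [17] with ball-oracle acceleration and damped steps [15, 16]. The Gaussian regularizer is that of perturbed-leader methods [18], and its use for a cubic rate parallels [3, 4, 6]. The $\sqrt G$ scale is that of barrier methods [19], and our bonus resembles the negative-regret terms of [20]. The main new step is to show that polylogarithmically many feasible test flows explore an entire trust region, on all edges at once.

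**Paper outline.** Section 2 gives the model and Section 3 the local solver. Section 4 presents AdaSweep and its analysis, Section 5 constructs the test flows, and Section 6 proves the lower bounds.

## 2. Problem setup

### 2.1. The game

We use the model of [1]. Each of $N$ origin–destination (O/D) pairs sends a fixed demand through its own acyclic subgraph of a multigraph. Edges on no admissible path are discarded, and $\mathcal E$ is the remaining edge set. The size $G\ge3$ is the total number of vertices and edges of the $N$ subgraphs.

A *flow* lists the mass of each pair on each of its edges. Flows form a polytope $\mathcal X\subset\mathbb R_+^D$, cut out by the conservation equations, with $|\mathcal E|\le D\le G$. It contains a strictly positive point. The *load* $\ell_e(x)$ is the total mass on edge $e$.

**Assumption 1.** In each state $\omega$, the cost $c_e(\cdot\,;\omega):[0,M]\to[0,H]$ is nondecreasing and $L$-Lipschitz.

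We put $S=KM$ and $\beta=KL$. Pairings and norms of flows always refer to loads:

$$
\langle g,x\rangle=\sum_eg_e\ell_e(x),\qquad \|x\|_p=\|\ell(x)\|_p .
$$

The ordinary Euclidean norm is $|\cdot|$. For $x,x'\in\mathcal X$,

$$
\|x\|_1\le S,\qquad \|x\|_2^2\le MS,\qquad \|x-x'\|_2^2\le 2MS. \tag{1}
$$

The letters $C,c$ denote positive absolute constants.

### 2.2. Uncertainty and equilibrium

Let $c_e(\cdot)=\mathbb E\,c_e(\cdot\,;\omega)$. The noise level $\sigma\le H$ is the essential supremum of $|c_e(\ell_e(x);\omega)-c_e(\ell_e(x))|$ over states, edges and flows. The environment is *static* if $\sigma=0$. The analyses in [1, 2] bound the noise of whole paths, which can be as large as $K\sigma$.

Mean equilibria are the minimizers of the convex potential [23]

$$
\Phi(x)=\sum_e\int_0^{\ell_e(x)}c_e(s)\,ds .
$$

We fix a minimizer $x^*$ and write $\operatorname{Gap}(x)=\Phi(x)-\Phi(x^*)$.

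### 2.3. Sequence of events

In each epoch the interface picks a test flow $x\in\mathcal X$, an independent state $\omega$ is drawn, and $c_e(\ell_e(x);\omega)$ is observed for every $e$. We call this *measuring* $x$. The interface then recommends a flow, and $\operatorname{Gap}(T)$ is the gap of the recommendation in epoch $T$. AdaWeight measures both its test flow and its recommendation. We only measure the former.

## 3. Local minimization by sweeps

Fix an integer $J\ge1$, a compact convex set $\mathcal Y\subset\mathcal X$, and a finite set $\mathcal V\subset\mathcal X$ of *explorers*. Let $\operatorname{Box}(\mathcal V)$ be the smallest axis-parallel box containing $\ell(\mathcal V)$. Suppose that $\mathcal Y$ has $\|\cdot\|_1$-diameter at most $\delta$, and that every point of $\ell(\mathcal Y)$ is within Euclidean distance $\rho$ of $\operatorname{Box}(\mathcal V)$. Set

$$
\eta=\sigma\delta+L\rho^2/2+2^{1-J}LMS .
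$$

### 3.1. Sweeps

A *sweep* at $x\in\mathcal Y$ measures $x$ and the flows $x+2^{-j}(v-x)$ for $v\in\mathcal V$ and $0\le j\le J$. On edge $e$, the *offset* of a measurement is its load minus $\ell_e(x)$.

For $s>0$, let $\hat c_e(s)$ be the largest cost observed at an offset in $[0,s]$. For $s<0$, let it be the smallest cost observed at an offset in $[s,0]$. This step function is nondecreasing, so the following model is convex:

$$
\hat\Phi_e(d)=\int_0^d\hat c_e(s)\,ds,\qquad \hat\Phi(w)=\sum_e\hat\Phi_e(\ell_e(w-x)).
$$

**Lemma 1.** *For all $w\in\mathcal Y$,*

$$
2\big[\Phi(\tfrac{x+w}2)-\Phi(x)\big]-\eta\ \le\ \hat\Phi(w)\ \le\ \Phi(w)-\Phi(x)+\eta. \tag{2}
$$

*Proof.* Monotonicity of $c_e$ gives

$$
\hat\Phi_e(d)\le\int_0^dc_e(\ell_e(x)+s)\,ds+\sigma|d|, \tag{3}
$$

and summing over edges proves the upper bound.

For the lower bound, let $d=\ell_e(w-x)>0$; the other sign is symmetric. Let $b\in[0,M]$ be the largest offset. The offsets $0$ and $2^{-j}b$ all occur. So for each $s>0$, some offset in $[0,s]$ is at least $s/2-2^{-J}M-(s-b)_+$. Hence

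$$
\hat c_e(s)\ge c_e(\ell_e(x)+s/2)-\sigma-L\big(2^{-J}M+(s-b)_+\big).
$$

Integrate over $[0,d]$ and sum over $e$. The quantity $(d-b)_+$ is at most the distance from $\ell_e(w)$ to the $e$-th side interval of $\operatorname{Box}(\mathcal V)$, so the total error is at most $\eta$. ∎

### 3.2. The Refine subroutine

Let $h$ be a known continuous convex function on $\mathcal Y$.

**Algorithm 1: Refine$(\mathcal Y,h,\mathcal V)$.**

1. Measure any point of $\mathcal Y$, obtaining costs $\tilde c$. Let $x$ minimize $\langle\tilde c,\cdot\rangle+h$ over $\mathcal Y$.
2. Repeat $J$ times: sweep at $x$, let $w^+$ minimize $\hat\Phi+h$ over $\mathcal Y$, and set $x\leftarrow(x+w^+)/2$.
3. Sweep at $x$ and compute $w^+$ once more. Set $\Delta=h(x)-h(w^+)-\hat\Phi(w^+)$ and $d=\ell(w^+-x)$. Choose $\hat g_e\in\partial\hat\Phi_e(d_e)$ so that $w^+$ minimizes $\langle\hat g,\cdot\rangle+h$ over $\mathcal Y$.
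4. Each $\hat g_e$ is a convex combination of at most two costs observed in step 3, at offsets between $0$ and $d_e$. Repeat that sweep, and let $g_e$ be the same combination of the new observations. Return $(x,\Delta,\hat g,g)$.

The vector $\hat g$ exists by the sum rule for subdifferentials. Let $\bar g$ be the conditional mean of $g$ given everything before step 4.

**Proposition 1.** *Refine uses $O(J^2|\mathcal V|)$ epochs, and almost surely:*

(a) $0\le\Delta\le7\eta$, $\ \|\hat g-\bar g\|_\infty\le\sigma$, *and* $\|g-\bar g\|_\infty\le\sigma$;

(b) $\langle\hat g,x-w\rangle+h(x)-h(w)\le\Delta$ *for all* $w\in\mathcal Y$;

(c) $\Phi(w)\ge\Phi(x)+\langle\bar g,w-x\rangle-\Delta-2\sigma\delta$ *for all* $w\in\mathcal X$.

*Proof.* Let $u(x)$ be the suboptimality of $x$ for $\Phi+h$ on $\mathcal Y$. After step 1, the gradient of $\Phi$ at $x$ differs from $\tilde c$ by noise plus a vector of length at most $L\sqrt{2MS}$. Convexity and (1) therefore give $u(x)\le\sigma\delta+2LMS$.

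Define $\Delta\ge0$ as in step 3 for any sweep. The two sides of (2) give

$$
u(x)\le\Delta+\eta,\qquad u\big(\tfrac{x+w^+}2\big)\le u(x)-\tfrac12(\Delta-\eta).
$$

Thus $u(\frac{x+w^+}2)\le u(x)/2+\eta$ and $\Delta\le2u(x)+\eta$. After step 2 we have $u(x)\le3\eta$, so $\Delta\le7\eta$. The other bounds in (a) hold because $\hat g_e$, $g_e$ and $\bar g_e$ use the same convex weights.

Next, $\Delta=\Delta'+\Delta''$, where

$$
\Delta'=\langle\hat g,x-w^+\rangle+h(x)-h(w^+),\qquad \Delta''=\langle\hat g,w^+-x\rangle-\hat\Phi(w^+).
$$

Both are nonnegative by the choice of $\hat g$. The left side of (b) is at most $\Delta'$.

For (c), continuity gives $\bar g_e=c_e(\ell_e(x)+s_e)$ for some $s_e$ between $0$ and $d_e$. So $s_e$ minimizes the convex function $s\mapsto\int_0^sc_e(\ell_e(x)+t)\,dt-\bar g_es$. By (3) and (a), its minimum is at least

$$
\hat\Phi_e(s_e)-\hat g_es_e-2\sigma|s_e|\ \ge\ \hat\Phi_e(d_e)-\hat g_ed_e-2\sigma|d_e|.
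$$

These lower bounds sum to at least $-\Delta''-2\sigma\delta$. ∎

## 4. AdaSweep: universal learning past the quadratic rate

### 4.1. The method and its guarantees

A run takes two integers, $n\ge2$ and $J\ge I:=\lceil6\log_2(Gn)\rceil$.

**The regularizer.** Draw $B=2^I$ independent standard Gaussian vectors $\xi_b\in\mathbb R^{\mathcal E}$, and define

$$
R_1(u)=\min\Big\{-\frac1B\sum_b\langle\xi_b,x_b\rangle:\ x_b\in\mathcal X,\ \frac1B\sum_b\ell(x_b)=u\Big\},
$$

$$
W=M+\frac1B\sum_b\max_{x,x'\in\mathcal X}\langle\xi_b,x-x'\rangle .
$$

The function $R_1$ is polyhedral and convex. It varies by at most $W$ on its domain $\ell(\mathcal X)$. With $q_e=\frac12(\ell_e(w)/S+1/G)$, put

$$
Q(w)=\frac{\|w\|_2^2}{MS}+\frac{\sum_eq_e\log q_e}{\log(2G)},\qquad R(w)=\frac{R_1(\ell(w))}W+Q(w).
$$

Since $\sum_eq_e\le1$ and $q_e\ge1/(2G)$, the function $R$ varies by at most $3$ on $\mathcal X$.

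We use an elementary fact. If $z$ minimizes $F$ on $\mathcal X$, $f$ is differentiable, and $F-f$ is convex, then

$$
F(w)-F(z)\ge f(w)-f(z)-\nabla f(z)\cdot(w-z). \tag{4}
$$

By Cauchy–Schwarz, the second derivative of $Q$ in direction $d$ is at least $2\|d\|_2^2/(MS)+\|d\|_1^2/(4S^2\log 2G)$. So whenever $F-Q$ is convex,

$$
F(w)-F(z)\ge\frac{\|w-z\|_2^2}{MS}+\frac{4\|w-z\|_1^2}{nr^2},\qquad r:=S\sqrt{\frac{32\log(2G)}n}. \tag{5}
$$

**The bonus.** For a strictly positive flow $y$, define the concave, nonnegative function

$$
b_y(w)=\frac1{8GJ}\sum_{j=1}^D\log\Big(1+\frac{w_j}{(n-1)y_j}\Big).
$$

**Algorithm 2: AdaSweep$(n,J)$.**

Let $y_0=z_0$ maximize $\sum_j\log x_j$ over $\mathcal X$. Let $g_0$ be the average of $n$ measurements of $y_0$, and let $\Gamma_0=\max_{w\in\mathcal X}\langle g_0,y_0-w\rangle$. If $\Gamma_0=0$, return $y_0$. Otherwise set

$$
A_0=a_0=1/\Gamma_0,\qquad\Delta_0=0,\qquad F_0=R+a_0\langle g_0,\cdot\rangle-nb_{y_0}.
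$$

For $t=1,\dots,4nJ$, write $y=y_{t-1}$, $\bar a=A_{t-1}/(n-1)$ and $\phi(w)=((n-1)y+w)/n$, and do the following.

1. Let $z^\circ$ minimize $F_{t-1}$ on $\mathcal X$. Put $\mathcal D=F_{t-1}-F_{t-1}(z^\circ)$, and form the *trust region* $\mathcal W_t=\{w\in\mathcal X:\mathcal D(w)\le1/n\}$.
2. Draw the $O(J^3)$ explorers $\mathcal V_t$ described in Section 5.1.
3. Let $(x_t,\Delta_t,\hat g_t,g_t)=\text{Refine}(\phi(\mathcal W_t),h,\mathcal V_t)$, where $h(\phi(w))=-b_y(w)/(n\bar a)$. Put $z_t=\phi^{-1}(x_t)$.
4. Let $w_t$ minimize $\bar a\langle\hat g_t,\cdot\rangle-b_y+\mathcal D$ on $\mathcal X$ subject to $\mathcal D\le1/n$. Let $\nu\ge0$ be the multiplier of this constraint, and put $\lambda_t=1/(1+\nu)$ and $a_t=\lambda_t\bar a$.
5. Update

$$
A_t=A_{t-1}+a_t,\qquad y_t=\frac{A_{t-1}y+a_tz_t}{A_t},\qquad F_t=F_{t-1}+a_t\langle g_t,\cdot\rangle-\lambda_tb_y .
$$

Return the $y_t$, $0\le t\le4nJ$, with the smallest *certificate*

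$$
\Gamma_t=\frac1{A_t}\max_{w\in\mathcal X}\sum_{s=0}^ta_s\big(\langle g_s,z_s-w\rangle+n\Delta_s\big).
$$

The multiplier in step 4 exists because $z^\circ$ is strictly feasible. We call step $t$ *damped* if $\lambda_t<1$, in which case $\mathcal D(w_t)=1/n$. The method never uses $L$, $H$ or $\sigma$.

**Theorem 1.** *AdaSweep$(n,J)$ uses $O(nJ^6)$ epochs, and its output $\hat y$ satisfies*

$$
\mathbb E\operatorname{Gap}(\hat y)\le C\Big[\sigma KM\sqrt{J/n}+\beta M^2\,\Theta+(H+LM)KM\,2^{-J/2}\Big],
$$

*where*

$$
\Theta=\begin{cases}\min\{n^{-2},\ J^3n^{-3}\log(2P)\}&\text{if }n<100J\sqrt G,\\[2pt] 0&\text{otherwise.}\end{cases}
$$

**Corollary 1.**

(i) *Run AdaSweep with $n=2,4,8,\dots$ and $J=I^2$, and recommend the output of the last finished run. Until a run finishes, recommend a shortest-path flow for the first measured costs. With $\Lambda=\log(GT)$,*

$$
\mathbb E\operatorname{Gap}(T)\le C\Lambda^{C}\left[\frac{\sigma KM}{\sqrt T}+\frac{\beta M^2}{T^2}\min\Big\{1,\frac{\log(2P)}T\Big\}\right]+C(H+LM)KM\exp(-c\Lambda^2).
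$$

*The term containing $\beta M^2$ is absent once $T\ge C\Lambda^{14}\sqrt G$.*

(ii) *Let $0<\varepsilon\le(H+LM)KM$ and $\Lambda_\varepsilon=\log\big(G(H+LM)KM/\varepsilon\big)$. A suitable run reaches expected gap $\varepsilon$ in $O(\Lambda_\varepsilon^7\,U)$ epochs, where*

$$
U=1+\min\Big\{\sqrt G,\Big(\frac{\beta M^2\log(2P)}\varepsilon\Big)^{1/3},\Big(\frac{\beta M^2}\varepsilon\Big)^{1/2}\Big\}+\frac{\sigma^2K^2M^2}{\varepsilon^2}.
$$

*Proof.* In (i), the last finished run has $n\le T\le CnJ^6$, hence $c\Lambda^2\le J\le C\Lambda^2$. Substitute this into Theorem 1. Before any run finishes, $T\le C\Lambda^{12}$, and the gap is at most $2\sigma S+2LMS$ as in step 1 of Refine. For (ii), take $n$ a large constant multiple of $JU$, and $J$ a sufficiently large constant multiple of $\Lambda_\varepsilon$. ∎

Part (i) is anytime and parameter-free. In a static environment, taking $J$ of order $(T/\sqrt G)^{1/7}$ instead gives gap $C(H+LM)KM\exp(-c(T/\sqrt G)^{1/7})$ once $T\ge C\sqrt G\log^7G$.

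**The per-epoch complexity.** Besides sampling, linear algebra and optimal paths in acyclic graphs, the method solves explicit convex programs of size polynomial in $G$, $n$ and $J$. We assume that their primal and dual solutions are computed exactly.

### 4.2. Proof of Theorem 1

#### 4.2.1. Sketch of proof

Each step solves a local problem on a trust region, up to an error floor $\kappa$. An undamped step increases $A_t$ geometrically, while a damped step lowers a bounded potential by $1/n$. Some certificate must therefore fall to $O(\kappa)$. The noise in the local solver matters only across the small trust region. Noise in the direction of $x^*$ averages out, because $g_t$ is measured afresh.

The floor depends on how well the explorers cover the trust region. Let $\rho$ be the largest distance, over all steps $t$, from a point of $\ell(\phi(\mathcal W_t))$ to $\operatorname{Box}(\mathcal V_t)$. Section 5 proves the following.

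**Proposition 2.**

(a) *Each $\mathcal W_t$ has $\|\cdot\|_1$-diameter at most $r$, and $\rho^2\le MS/n^3$.*

(b) $\mathbb E\rho^2\le CJ^3MS\log(2P)/n^4$.

(c) *If $n\ge100J\sqrt G$, then $\rho=0$.*

#### 4.2.2. Proof with technical details

The epoch count follows from Proposition 1. Define the random variable

$$
\kappa=\sigma r+nL\rho^2+(H+2LM)S\,2^{-J/2}.
$$

Every call to Refine has $\delta=r/n$, and $n\le2^{J/2}$. So Proposition 1(a) gives $n\Delta_t\le7\kappa$. Note also that $\pi_t:=a_t/A_t\le1/n$ for $t\ge1$.

**Step 1: the certificates bound the gap.** Apply Proposition 1(c) at $\phi(x^*)$ and use convexity:

$$
\operatorname{Gap}(x_t)\le\Big(1-\frac1n\Big)\operatorname{Gap}(y_{t-1})+\frac{u_t}n,\qquad u_t:=\langle\bar g_t,z_t-x^*\rangle+n\Delta_t+2\sigma r .
$$

Since $y_t=(1-n\pi_t)y_{t-1}+n\pi_tx_t$, we get $\operatorname{Gap}(y_t)\le(1-\pi_t)\operatorname{Gap}(y_{t-1})+\pi_tu_t$. Also $\operatorname{Gap}(y_0)\le\langle\bar g_0,y_0-x^*\rangle$, where $\bar g_0=\mathbb Eg_0$. Unrolling the recursion gives

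$$
\operatorname{Gap}(y_t)\le\Gamma_t+2\sigma r+Z_t. \tag{6}
$$

Here $\zeta_t=\langle\bar g_t-g_t,z_t-x^*\rangle$, $Z_0=\zeta_0$, and $Z_t=(1-\pi_t)Z_{t-1}+\pi_t\zeta_t$.

The weight $\pi_t$ and the point $z_t$ are determined before the repeated sweep that produces $g_t$. Given them, $\zeta_t$ is centered and $|\zeta_t|\le2\sigma S$. Hence

$$
Z_t^2+(4nJ-t)\,4\sigma^2S^2/n^2
$$

is a nonnegative supermartingale. Since $\mathbb EZ_0^2\le4\sigma^2S^2/n$, its initial mean is at most $v=20\sigma^2S^2J/n$. The maximal inequality gives $\mathbb P(\max_t|Z_t|\ge a)\le v/a^2$, so

$$
\mathbb E\max_t|Z_t|\le2\sqrt v. \tag{7}
$$

If $\Gamma_0=0$, the gap is at most $Z_0$ and the theorem follows. Assume from now on that $\Gamma_0>0$.

**Step 2: a potential.** By concavity of the logarithm,

$$
\lambda_sb_{y_{s-1}}(z_s)\le\frac1{8GJ}\sum_j\log\frac{A_sy_{s,j}}{A_{s-1}y_{s-1,j}} .
$$

The right side telescopes. The choice of $y_0$ gives $\sum_j\log(y_{t,j}/y_{0,j})\le0$, and $\log(A_t/A_0)\le4nJ/(n-1)\le8J$. Therefore $\sum_{s=1}^t\lambda_sb_{y_{s-1}}(z_s)\le1$. Define

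$$
\Psi_t=\sum_{s=0}^ta_s\big(\langle g_s,z_s\rangle+n\Delta_s\big)-\sum_{s=1}^t\lambda_sb_{y_{s-1}}(z_s)-\min_{\mathcal X}F_t+\max_{\mathcal X}R+1 .
$$

Bonuses are nonnegative, so $A_t\Gamma_t\le\Psi_t$.

Optimality of $y_0$ gives $\sum_jw_j/y_{0,j}\le D$ on $\mathcal X$, hence $nb_{y_0}\le1$. It follows that $\Psi_0\le A_0\Gamma_0+3+1+1=6$.

**Step 3: one step of the potential.** Put $l=\bar a\langle g_t,\cdot\rangle-b_y$ and $\hat l=\bar a\langle\hat g_t,\cdot\rangle-b_y$. Then

$$
\Psi_t-\Psi_{t-1}=na_t\Delta_t+\max_{w\in\mathcal X}\big\{\lambda_t[l(z_t)-l(w)]-\mathcal D(w)\big\}.
$$

The expression in braces is the sum of three terms:

$$
\lambda_t[l(z_t)-l(w_t)]\;+\;a_t\langle g_t-\hat g_t,w_t-w\rangle\;+\;\big(\lambda_t[\hat l(w_t)-\hat l(w)]-\mathcal D(w)\big).
$$

We bound them in turn.

- By Proposition 1(a,b), and since $z_t,w_t\in\mathcal W_t$, the first is at most $a_t(n\Delta_t+2\sigma r)$.
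- The second is at most $2\sigma a_t\|w-w_t\|_1$.
- The point $w_t$ minimizes $\lambda_t\hat l+\mathcal D$ on all of $\mathcal X$. By (5), the third is at most $-\mathcal D(w_t)-4\|w-w_t\|_1^2/(nr^2)$.

Maximizing over the value of $\|w-w_t\|_1$ gives

$$
\Psi_t-\Psi_{t-1}\le16\kappa a_t+\tfrac14n\kappa^2a_t^2-\mathcal D(w_t).
$$

Let $N_t$ count the damped steps up to $t$. Since $na_s\le A_s$ for $s\ge1$, summation gives

$$
A_t\Gamma_t\le6+16\kappa A_t+\tfrac14\kappa^2A_t^2-N_t/n. \tag{8}
$$

**Step 4: some certificate is at most $39\kappa$.** Suppose first that $\kappa A_t\ge1$ for some $t$, and take the least such $t$. If $t=0$, then $\Gamma_0=1/A_0\le\kappa$. Otherwise $A_t\le2A_{t-1}$ gives $\kappa A_t\le2$, so (8) yields $\Gamma_t\le39/A_t\le39\kappa$.

Suppose instead that $\kappa A_t<1$ throughout. Since $\Gamma_0\le HS$, we have $\kappa A_0\ge2^{-J}$. Any $n$ undamped steps at least double $A_t$, so fewer than $nJ$ steps are undamped. More than $3nJ>39n$ steps are then damped, and (8) makes the last certificate negative.

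Combining this with (6) and (7),

$$
\mathbb E\operatorname{Gap}(\hat y)\le39\,\mathbb E\kappa+2\sigma r+2\sqrt v .
$$

Finally, $r\le CS\sqrt{J/n}$, and Proposition 2 gives $nL\,\mathbb E\rho^2\le C\beta M^2\Theta$. ∎

## 5. Covering the trust region

### 5.1. The explorers

Fix a step $t$, and let $x^\circ=\phi(z^\circ)$, which is strictly positive. The set $\mathcal V_t$ consists of $x^\circ$ and two further families.

**Perturbation explorers.** Because $R_1$ is polyhedral, the optimality conditions for $z^\circ$ provide $\theta\in\partial R_1(\ell(z^\circ))$ such that $z^\circ$ minimizes

$$
F_{t-1}-\frac{R_1\circ\ell}W+\frac{\langle\theta,\cdot\rangle}W\quad\text{on }\mathcal X. \tag{9}
$$

For a score vector $\theta'$, let $\operatorname{opt}(\theta')$ route each pair along its highest-scoring path, with ties broken by a fixed order.

For each $j=0,\dots,I$, draw $2IJ$ independent flows. Each is the average of $2^j$ independent copies of $\operatorname{opt}(\theta+\xi)$, with $\xi$ standard Gaussian. Include their images under $\phi$.

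**Barrier explorers.** Write $\odot$ for the coordinatewise product. Let $\Pi$ be the orthogonal projection of $\mathbb R^D$ onto the space of vectors $u$ for which $x^\circ\odot u$ is parallel to the affine hull of $\mathcal X$. Define $p_e$ by $\ell_e(x^\circ\odot\Pi u)=p_e\cdot u$.

Draw standard Gaussian vectors $\chi_1,\dots,\chi_J\in\mathbb R^D$, and redraw them until both of the following hold:

- every coordinate of every $\Pi\chi_k$ has absolute value at most $2\sqrt J$;
- for every edge $e$, some $k$ has $|p_e\cdot\chi_k|\ge|p_e|/2$.

A draw fails with probability at most $2JG\exp(-2J)+G(0.4)^J<1/2$, and redrawing uses no epochs. Include the $2J$ points $x^\circ\odot(1\pm\Pi\chi_k/(2\sqrt J))$. They are feasible by the first condition.

### 5.2. Proof of Proposition 2

**Part (a).** By (5), each $w\in\mathcal W_t$ has $\|w-z^\circ\|_1\le r/2$ and $\|w-z^\circ\|_2^2\le MS/n$. The map $\phi$ divides distances by $n$, and $x^\circ\in\mathcal V_t$.

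**Part (b).** For $\theta'\in\mathbb R^{\mathcal E}$, let

$$
\bar u(\theta')=\mathbb E\,\ell(\operatorname{opt}(\theta'+\xi)),\qquad \hat u(\theta')=\frac1B\sum_b\ell(\operatorname{opt}(\theta'+\xi_b)).
$$

The conjugate of $R_1$ is $\psi(\theta')=\frac1B\sum_b\max_{x\in\mathcal X}\langle\theta'+\xi_b,x\rangle$, and $\hat u(\theta')\in\partial\psi(\theta')$.

*The sample is uniformly accurate.* The Vapnik–Chervonenkis inequality [22, Ch. 3] states the following. If a class of sets has at most $\mathcal S$ traces on any $B$ points, then the expected supremum deviation of the empirical measure is at most $C\sqrt{\log(2\mathcal S)/B}$.

Fix a pair and an edge, and apply this to the sets of vectors $\xi$ for which $\operatorname{opt}(\theta'+\xi)$ sends that pair through that edge. A trace is determined by the signs of at most $4^GB$ affine functions of $\theta'$, namely the score differences between paths. Hence $\mathcal S\le(1+2\cdot4^GB)^G$.

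Sum over edges and pairs, weighting each pair by its demand. Then $\epsilon_*=\sup_{\theta'}|\hat u(\theta')-\bar u(\theta')|$ satisfies

$$
\mathbb E\epsilon_*\le CGM\sqrt{G(G+I)/B}\le CM/n^2 .
$$

So $\epsilon_*\le M/n$ except with probability $C/n$.

*The trust region is close to a box.* Condition on the history before the explorers of step $t$ are drawn. Put

$$
Y=\ell(\operatorname{opt}(\theta+\xi)),\qquad \bar u=\mathbb EY,\qquad s_e=\mathbb E(Y_e-\bar u_e)_+=\tfrac12\mathbb E|Y_e-\bar u_e|,
$$

$$
\mathcal K=\prod_e\Big[\bar u_e-\frac{s_e}{4I},\ \bar u_e+\frac{s_e}{4I}\Big].
$$

Let $w\in\mathcal W_t$ and $u=\ell(w)$. By (9) and $\theta\in\partial R_1(\ell(z^\circ))$,

$$
\theta\cdot u-R_1(u)\ge\psi(\theta)-W\mathcal D(w)\ge\psi(\theta)-W/n .
$$

For a unit vector $v$ and $\tau=1/(48I^{3/2})$, it follows that

$$
\tau\,v\cdot u-W/n\ \le\ \psi(\theta+\tau v)-\psi(\theta)\ \le\ \tau\,v\cdot\bar u(\theta+\tau v)+\tau\epsilon_* . \tag{10}
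$$

Let $\gamma=v\cdot\xi$, a standard normal variable. Shifting the Gaussian measure gives

$$
v\cdot\big(\bar u(\theta+\tau v)-\bar u\big)=\mathbb E\Big[v\cdot(Y-\bar u)\,\big(\exp(\tau\gamma-\tau^2/2)-1\big)\Big].
$$

On the event $|\gamma|\le2\sqrt I$, the last factor has absolute value at most $6\tau\sqrt I$. This event contributes at most

$$
12\tau\sqrt I\sum_e|v_e|s_e=\sum_e|v_e|\frac{s_e}{4I}.
$$

By (1) and the Gaussian tail bound, its complement contributes at most $4\sqrt{2MS}\exp(-I/2)\le6\sqrt{MS}/n$.

The support function of $\mathcal K$ is $v\cdot\bar u+\sum_e|v_e|s_e/(4I)$. Since (10) holds for every unit vector $v$,

$$
\operatorname{dist}(u,\mathcal K)\le\frac{48I^{3/2}W+6\sqrt{MS}}n+\epsilon_*. \tag{11}
$$

*The explorers span that box.* Fix an edge and a sign. Let $V_j$ be the average of $2^j$ independent copies of $\pm(Y_e-\bar u_e)$, and put $\epsilon_0=M2^{-I/2}$ and $a=s_e/(4I)$. We claim that some $j\le I$ satisfies

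$$
\mathbb P(V_j\ge a-2\epsilon_0)\ge\frac1{2I}. \tag{12}
$$

We have $\operatorname{Var}V_I\le\epsilon_0^2/4$. If $a\le\epsilon_0$, Chebyshev's inequality proves (12) with $j=I$.

Otherwise, suppose that $\mathbb P(V_j\ge a)<1/(2I)$ for every $j<I$. Let $V,V'$ be independent copies of $V_j$. They are centered, so

$$
\begin{aligned}
\mathbb E(V_{j+1})_+&\ge\mathbb E\big[V\mathbf 1_{\max(V,V')\ge a}\big]
=\big(1-\mathbb P(V\ge a)\big)\,\mathbb E\big[V\mathbf 1_{V\ge a}\big]\\
&\ge\Big(1-\frac1{2I}\Big)\mathbb E(V_j)_+-a .
\end{aligned}
$$

Starting from $\mathbb E(V_0)_+=s_e$, this gives $\mathbb E(V_I)_+\ge s_e/2-Ia=Ia>\epsilon_0$. That contradicts the variance bound and proves (12).

For this $j$, all $2IJ$ draws miss the threshold in (12) with probability at most $\exp(-J)$. A union bound over edges, signs and the $4nJ$ steps gives total failure probability at most $C/n$. Outside this event, every point of $\mathcal K$ is within $2\epsilon_0\sqrt G\le M/n$ of the bounding box of the loads of the drawn flows.

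*Conclusion.* After applying $\phi$, (11) shows that, except with probability $C/n$,

$$
\rho\le\big(48I^{3/2}W+8\sqrt{MS}\big)/n^2 .
$$

Each path score $\sum_{e\in p}\xi_e$ is Gaussian with variance at most $K$, so $\mathbb EW^2\le CMS\log(2P)$. On the exceptional event we use part (a). This proves (b).

**Part (c).** The vectors $A_sy_s$ increase coordinatewise, and $A_s/A_{s-1}=1+\lambda_s/(n-1)$. Let $s_0\in\{1,\dots,t\}$ be least with $\sum_{s=s_0}^{t-1}\lambda_s\le n-1$. Then $y_k\le3y$ coordinatewise for $s_0-1\le k\le t-1$.

If $s_0=1$, this applies to the term $-nb_{y_0}$ of $F_{t-1}$. If $s_0>1$, it applies to the terms $-\lambda_sb_{y_{s-1}}$ with $s_0\le s\le t-1$, whose total weight exceeds $n-2\ge n/2$.

Comparing Hessians shows that $-b_{y'}+b_y/9$ is convex on $\mathcal X$ whenever $y'\le3y$. In either case, therefore, $F_{t-1}+(n/18)b_y$ is convex.

For $w\in\mathcal W_t$, write $\phi(w)=x^\circ\odot(1+u)$. Applying (4) with $f=-(n/18)b_y$ gives

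$$
\frac{|u|^2}{2(1+|u|)}\le\sum_j\big(u_j-\log(1+u_j)\big)\le\frac{144\,GJ}{n^2}\le\frac1{64J}.
$$

Hence $|u|\le1/(4\sqrt J)$. Since $u=\Pi u$,

$$
|\ell_e(\phi(w)-x^\circ)|=|p_e\cdot u|\le\frac{|p_e|}{4\sqrt J}.
$$

The barrier explorers move the load of each edge $e$ at least this far in both directions. So $\ell(\phi(w))\in\operatorname{Box}(\mathcal V_t)$. ∎

## 6. Lower bounds

Black-box lower bounds do not apply to a known network with separable costs. We therefore construct hard routing games, using a chain argument in the spirit of [21].

**Theorem 2.** *Fix $T\ge1$ and $M,L,\sigma>0$. In each case below there is a network of total demand $M$ on which every randomized method that measures $T$ flows has, for some costs satisfying Assumption 1, at least the stated expected gap.*

(i) *For every $K$, with two paths and noise level at most $\sigma$: the gap is at least $\sigma KM/(24\sqrt T)$.*

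(ii) *For some $m=O(T\log(T+1))$ and every multiple $K$ of $m$, with one O/D pair, $P=2^m$ and no noise: the gap is at least*

$$
\frac{\beta M^2}{64m^2}=\frac{\beta M^2\log_2P}{64m^3}.
$$

*If $K=m$, then $G=O(T^4\log^3(T+1))$.*

(iii) *With $K\le5$, with $G$ and $P$ polynomial in $T$, and with no noise: the gap is at least $cLM^2/(T^9\log^7(T+1))$.*

Consider all networks with $KM\le S$ whose size is at most a sufficiently large polynomial in $T$. There $\log(2P)=O(K\log G)$. Apart from the superpolynomially small last term in Corollary 1(i), the two theorems determine the minimax gap on this class to be

$$
\tilde\Theta\big(\sigma S/\sqrt T+LS^2/T^3\big).
$$

Two questions remain open. For bounded $K$, we know only that the best static exponent with polylogarithmic dependence on $G$ lies between $3$ and $9$. We also know only that high accuracy requires between $G^{1/4}$ and $G^{1/2}$ epochs in the worst case, up to logarithms.

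*Proof of (i).* Take two disjoint paths of $K$ edges. Each edge of the first costs $\sigma$. Each edge of the second costs $\sigma(1+\omega/2)$, for a common sign $\omega$ with $\mathbb P(\omega=1)=1/2\pm\gamma$ and $\gamma=1/(8\sqrt T)$.

The gap equals $K\sigma\gamma$ times the mass on the worse path. The two laws of $T$ signs have Kullback–Leibler divergence at most $32T\gamma^2/3=1/6$. By Pinsker's inequality, their total variation distance is below $1/3$. Under one of them, the expected mass on the worse path is therefore at least $M/3$. ∎

*Proof of (ii).* Let $k$ be the least positive integer with $2^k\ge8m^2T$, where $m=(T+1)k+1$. Then $k=O(\log(T+1))$ and $2^k=O(m^2T)$.

The vertices in layer $i=0,\dots,m$ are the binary words of length $\min(i,k)$. Each word before the last layer has two outgoing edges, which append a bit and retain the last $k$ bits. Merge layer $m$ into the destination, and route mass $\mu=M$.

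A uniformly random word $\alpha\in\{0,1\}^m$ selects a path $e_1,\dots,e_m$. The other edge leaving the tail of $e_i$ is the *trap* $e_i'$. Traps cost $L(x-\mu/(4m))_+$ at load $x$, and all other edges are free, so $\min\Phi=0$. For $i>k$, each of $e_i$ and $e'_i$ depends only on $\alpha_{i-k},\dots,\alpha_i$ and is uniform among the $2^{k+1}$ edges of its layer.

Fix the method's internal randomness. Consider a modified interaction in which measurement $t$ is answered as if only the traps with $i\le tk$ existed. Its $t$-th test flow depends only on the first $(t-1)k$ bits of $\alpha$, so it is independent of each trap with $i>tk$. It loads at most $4m$ edges per layer above $\mu/(4m)$. The modified and true interactions therefore differ with probability at most

$$
Tm\cdot4m/2^{k+1}\le1/4 .
$$

The modified output is independent of $e_m$, so it puts more than $\mu/2$ on $e_m$ with probability at most $1/4$. Hence, with probability at least $1/2$, the true output puts at most $\mu/2$ on $e_m$.

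Let $p_i$ and $q_i$ be the output's loads on $e_i$ and $e_i'$. We have $p_1+q_1=\mu$ and $p_{i+1}+q_{i+1}\ge p_i$. So $p_m\le\mu/2$ implies

$$
\sum_i\big(q_i-\mu/(4m)\big)_+\ge\mu/4 .
$$

By Cauchy–Schwarz, the gap is then at least $L\mu^2/(32m)$. Replacing every edge by $K/m$ identical edges in series multiplies the gap by $K/m$ and reveals nothing more. ∎

*Proof of (iii).* Keep the graph and traps of (ii), without subdividing, but give each layer of edges its own O/D pair of demand $\mu$. Replace every vertex $v$ in layers $1,\dots,m-1$ by two edges $v^{\rm in}$ and $v^{\rm out}$, each with cost $Lx$.

Pair $i$ chooses an edge $uv$ of layer $i$ and traverses $u^{\rm out}$, $uv$, $v^{\rm in}$, omitting any piece that does not exist. Free connectors join these routes to its own origin and destination.

For each $v$, add a further pair of demand $\mu$. It either traverses $v^{\rm in}$, a free connector and $v^{\rm out}$, or takes a bypass of constant cost $2L\mu$.

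Let $a_v$ be this pair's mass on its first route. Let $f_v$ and $f'_v$ be the masses of the layer pairs on $v^{\rm in}$ and $v^{\rm out}$. These two edges and the bypass contribute

$$
\frac L2(f_v+a_v-\mu)^2+\frac L2(f'_v+a_v-\mu)^2+L\mu(f_v+f_v')+L\mu^2
$$

to the potential. The last two terms sum to a constant over $v$. All squares and trap costs vanish if the layer pairs follow $\alpha$ and $a_v=\mu-f_v$. Therefore

$$
\operatorname{Gap}\ge\frac L2\sum_i\Big(q_i-\frac\mu{4m}\Big)_+^2+\frac L4\sum_v(f_v-f'_v)^2 .
$$

As before, $p_m\le\mu/2$ with probability at least $1/2$. Now $p_{i+1}+q_{i+1}\ge p_i-|f_v-f'_v|$, where $v$ is the head of $e_i$. So fewer than $2m$ of the quantities squared above have absolute values summing to at least $\mu/4$. The gap is then at least $L\mu^2/(128m)$.

There are $N=O(m2^k)=O(m^3T)$ pairs, and taking $\mu=M/N$ completes the proof. ∎
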